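\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\wt{\widetilde}
\def\wh{\widehat}
\def\ov{\overline}
\def\up{\upharpoonright}
\def\im{{\rm Im\,}} \def\re{{\rm Re\,}}
\def\dom{{\rm dom}\,} \def\ran{{\rm ran}\,} \def\mul{{\rm mul}\,}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cH{\mathcal H}
\def\cK{\mathcal K} \def\cN{\mathcal N}
\def\gH{\mathfrak H} \def\bC{\mathbb C} \def\bR{\mathbb R}
\def\B{\mathbf B}
\def\l{\lambda} \def\t{\theta} \def\g{\gamma} \def\f{\varphi} \def\G{\Gamma}
\def\CR{\bC\setminus\bR}
\def\At{\wt A_\tau} \def\CAt{C(\wt A_\tau)}
\def\RH{\wt R(\cH)} \def\RB{\wt R_b(\cH)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Compressions of self-adjoint extensions]
{A short proof of the parametrization of compressions of self-adjoint extensions}
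\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed symmetric linear relation with equal, possibly infinite, deficiency indices, and let $\At$ be the exit space self-adjoint extension of $A$ with parameter $\tau$ in the Krein formula. V.I.~Mogilevskii described the compression of $\At$ by boundary conditions built from the asymptotics of $\tau(iy)$ as $y\to\infty$. We prove his theorem directly from Green's identity, the Cauchy--Schwarz inequality and weak compactness. The proof needs no operator model of $\tau$ and no theory of forbidden relations. It also removes the assumption that $\im\tau$ has closed range, and it determines the multivalued part of the boundary condition exactly.
\end{abstract}
\maketitle

\section{Introduction}
Let $\wt A$ be a self-adjoint linear relation in a Hilbert space $\wt\gH=\gH\oplus\gH_r$. Its compression to $\gH$ is the relation
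\begin{equation}\label{1.1}
C(\wt A)=\{\{f,f'\}\in\gH^2:\ \{f,f'\oplus g'\}\in\wt A\ \text{ for some } g'\in\gH_r\}.
\end{equation}
It is always symmetric, and it is self-adjoint when $\dim\gH_r<\infty$ \cite{Ste68,ADW13}.

Suppose that $\wt A$ extends a closed symmetric relation $A$ in $\gH$ with $n_+(A)=n_-(A)\le\infty$, and fix a boundary triplet $\Pi=\{\cH,\G_0,\G_1\}$ for $A^*$. The Krein formula labels the extensions $\wt A=\At$ by Nevanlinna families $\tau$ in $\cH$. The compression lies between $A$ and $A^*$, so that
\begin{equation}\label{1.2}
\CAt=A_{\t_c}:=\{\wh f\in A^*:\{\G_0\wh f,\G_1\wh f\}\in\t_c\}
\end{equation}
for a unique relation $\t_c$ in $\cH$. The problem is to find $\t_c$ from $\tau$.

A.V.~Shtraus \cite{Sht66} solved the corresponding problem for his contractive parameter; see also \cite{Zag13} and, for Pontryagin exit spaces, \cite{DLS86}. A.~Dijksma and H.~Langer \cite{DL18} studied it for the Krein parameter when $A$ is densely defined with finite indices. V.I.~Mogilevskii \cite{Mog18} treated relations with arbitrary equal indices. Compressions are studied from other points of view in the recent papers \cite{Arl24,CD26}.

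Denote by $\RB$ the class of families of the form
\begin{equation}\label{1.3}
\tau(\l)=\{\{h,\tau_0(\l)h\oplus k\}:h\in\cH_0,\ k\in\cK\},\qquad \cH=\cH_0\oplus\cK,
\end{equation}
where $\tau_0$ is a Nevanlinna function whose values are bounded operators in $\cH_0$. If $n_\pm(A)<\infty$, every Nevanlinna family has this form. With $\tau\in\RB$ one associates two operators in $\cH_0$ (see Proposition~\ref{pr2.1}):
\begin{gather}
\cB h=\lim_{y\to\infty}\tfrac1{iy}\tau_0(iy)h,\quad h\in\cH_0;\qquad
\cN h=\lim_{y\to\infty}\tau_0(iy)h,\quad h\in\dom\cN,\label{1.4}\\
\dom\cN=\{h\in\cH_0:\lim_{y\to\infty}y\,\im(\tau_0(iy)h,h)<\infty\}.\label{1.5}
\end{gather}
The main result of \cite{Mog18} reads as follows.

\begin{theorem}[{\cite[Theorem 3.8]{Mog18}}]\label{th1.1}
Let $\tau\in\RB$ and let $\ran\im\tau_0(\l)$ be closed for $\l\in\CR$. Then the relation $\t_c$ in \eqref{1.2} is symmetric and
\begin{gather*}
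\t_c=\{\{h,-\cN h+h'\}:h\in\dom\cN,\ h'\in\mul\t_c\},\\
\ran\cB\oplus\cK\subset\mul\t_c,\qquad \ov{\mul\t_c}=\ov{\ran\cB}\oplus\cK.
\end{gather*}
If $\ran\cB$ is closed, then $\mul\t_c=\ran\cB\oplus\cK$.
\end{theorem}

The proof in \cite{Mog18} has four stages. First, $\cK$ and $\ker\im\tau_0$ are split off by passing to an intermediate extension of $A$ with a new boundary triplet. Second, the rest of $\tau$ is realized as the Weyl function of a symmetric relation in $\gH_r$, and $\At$ is written as a coupling \cite{DHMS00,DHMS09}. Third, the compression is expressed through the forbidden relation of the triplet in $\gH_r$. Finally, one applies the theorem of \cite{Mal92,DM95} which recovers a forbidden relation from the Weyl function.

We use none of these steps, and we prove the following sharper statement.

\begin{theorem}\label{th1.2}
For every $\tau\in\RB$ the relation $\t_c$ in \eqref{1.2} is symmetric and
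\begin{equation}\label{1.6}
\t_c=\{\{h,-\cN h+\cB^{1/2}\psi+k\}:h\in\dom\cN,\ \psi\in\cH_0,\ k\in\cK\}.
\end{equation}
\end{theorem}

Thus $\mul\t_c=\ran\cB^{1/2}\oplus\cK$. Since $\ran\cB\subset\ran\cB^{1/2}\subset\ov{\ran\cB}$, Theorem~\ref{th1.1} follows at once.

The proof rests on one observation. Each pair $\{\f,\f'\}\in\tau(iy)$ lifts to an element of $\At$ whose component in $\gH_r^2$ is $\{g,iyg\}$, where $y\|g\|^2=\im(\f',\f)$. Weak limits of these lifts give one inclusion in \eqref{1.6}. Pairing them with an element of the compression gives the other.

Formula \eqref{1.6} yields the following criteria, in which $A_0=\ker\G_0$. For finite deficiency indices they contain Theorems 1.2 and 1.3 of \cite{Mog18}.

\begin{theorem}\label{th1.3}
Let $\tau\in\RB$. Then:

{\rm (i)} $\CAt\subset A_0$ if and only if $\dom\cN=\{0\}$.

{\rm (ii)} $\CAt=A$ if and only if $\dom\cN=\{0\}$, $\cB=0$ and $\cK=\{0\}$.

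{\rm (iii)} $\CAt=A_0$ if and only if $\cB>0$, and $\ov{\CAt}=A_0$ if and only if $\ker\cB=\{0\}$.

{\rm (iv)} $\CAt$ is self-adjoint if and only if $\ran\cB$ is closed and $P_{\ker\cB}\cN$ is a self-adjoint operator in $\ker\cB$. This holds if $\ran\cB$ is closed and $\dom\cN=\ker\cB$. For $n_\pm(A)<\infty$ it is equivalent to $\dom\cN=\ker\cB$.

{\rm (v)} $\CAt$ is self-adjoint and transversal with $A_0$ if and only if $\cK=\{0\}$ and $\dom\cN=\cH$. In that case $\cN$ is bounded and self-adjoint, $\CAt=A_{-\cN}$, and the Krein parameter of $\CAt$ is the constant $\cN$.
\end{theorem}

The ideas used below have precedents. The lift is the usual description of the Shtraus family of $\wt A$, and it also underlies the coupling method \cite{DHMS09}. That the compression is a limit at infinity, taken along vectors satisfying a growth condition, is the idea of Shtraus \cite{Sht66}. The combination of weak compactness with the Cauchy--Schwarz inequality is familiar from Hilbert space proofs of the Julia--Carath\'eodory theorem \cite{Sar94}, and the last step of our proof is the standard range criterion of \cite{Dou66}. Our contribution is to apply these ideas directly to $\tau$ and $\At$.

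We do not treat the results of \cite{Mog18} on the closedness of the projection of $\At$ onto $\gH^2$ or on the dimension of $\gH_r$; they are not needed for the theorems above. We have not seen the later papers of Dijksma and Langer and of Mogilevskii cited in the introduction of \cite{Arl24}, so our comparison of proofs is with \cite{Mog18}.

\section{Preliminaries}
\subsection{Notations}
Inner products are linear in the first argument. We write $\B(\cH)$ for the bounded operators on $\cH$ and $P_L$ for the orthogonal projection onto $L$. The inequality $T>0$ means that $T\ge\varepsilon I$ for some $\varepsilon>0$. Operators are identified with their graphs. For a linear relation $\t$ we put $\mul\t=\{h':\{0,h'\}\in\t\}$ and $-\t=\{\{h,-h'\}:\{h,h'\}\in\t\}$. If $\t$ is symmetric, then $\dom\t\perp\mul\t$, and $(h',h)$ is real for $\{h,h'\}\in\t$.

\subsection{Nevanlinna functions}
A Nevanlinna family in $\cH$ is a family of closed relations $\tau(\l)$, $\l\in\CR$, with $\tau(\l)^*=\tau(\ov\l)$ and the following properties for $\im\l>0$: one has $\im(h',h)\ge0$ for $\{h,h'\}\in\tau(\l)$, and $(\tau(\l)+i)^{-1}$ is a holomorphic $\B(\cH)$-valued function. The class of these families is denoted by $\RH$. A Nevanlinna function is such a family with values in $\B(\cH)$.

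The next proposition is classical. It shows that \eqref{1.4} and \eqref{1.5} make sense, and we recall its proof for completeness.

\begin{proposition}\label{pr2.1}
Let $\tau_0$ be a $\B(\cH_0)$-valued Nevanlinna function. Then $y\,\im(\tau_0(iy)h,h)$ is nondecreasing in $y>0$, and the limits \eqref{1.4} exist in norm. Moreover, $\cB$ is bounded, $\cB\ge0$, and $\dom\cN$ is a linear manifold in $\ker\cB$.
\end{proposition}
\begin{proof}
The Nevanlinna integral representation \cite[Appendix A]{BHS20} gives
\[
\tau_0(iy)=\cA+iy\cB+\int_\bR\phi_y\,d\Sigma,\qquad \phi_y(t)=\frac{1+iyt}{t-iy},
\]
with bounded operators $\cA=\cA^*$, $\cB\ge0$ and a bounded nonnegative operator measure $\Sigma$. Put $\mu_h=(\Sigma(\cdot)h,h)$. Then
\[
y\,\im(\tau_0(iy)h,h)=y^2(\cB h,h)+\int_\bR\frac{y^2(1+t^2)}{y^2+t^2}\,d\mu_h(t).
\]
This is a nonnegative quadratic form in $h$ which does not decrease with $y$. Hence $\dom\cN$ is linear, and $h\in\dom\cN$ if and only if $\cB h=0$ and $\int(1+t^2)\,d\mu_h<\infty$.

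Next, $\phi_y(t)\to-t$ as $y\to\infty$, and $|\phi_y(t)|^2\le\min\{y^2,1+t^2\}$ for $y\ge1$. By dominated convergence, $\phi_y/y\to0$ in $L^2(\mu_h)$ for every $h$, and $\phi_y$ converges in $L^2(\mu_h)$ for $h\in\dom\cN$. Both limits in \eqref{1.4} now follow from the Cauchy--Schwarz inequality $\|\int\phi\,d\Sigma\,h\|^2\le\|\Sigma(\bR)\|\int|\phi|^2d\mu_h$.
\end{proof}

\subsection{Boundary triplets}
A boundary triplet for $A^*$ consists of a Hilbert space $\cH$ and linear maps $\G_0,\G_1:A^*\to\cH$ such that $\G=(\G_0,\G_1)$ maps $A^*$ onto $\cH^2$ and Green's identity
\[
(f',u)-(f,u')=(\G_1\wh f,\G_0\wh u)-(\G_0\wh f,\G_1\wh u)
\]
holds for all $\wh f=\{f,f'\}$ and $\wh u=\{u,u'\}$ in $A^*$. We use the following basic facts \cite{Mal92}, \cite[Chapter 2]{BHS20}.

The map $\G$ is bounded, $\ker\G=A$, and $\dim\cH=n_\pm(A)$. The assignment $\t\mapsto A_\t=\G^{-1}\t$ is a bijection from the relations in $\cH$ onto the relations between $A$ and $A^*$. It respects inclusions, closures and adjoints. In particular, $A_0=\ker\G_0$ is self-adjoint. A closed extension $A_\t$ is transversal with $A_0$ (that is, their intersection is $A$ and they span $A^*$) if and only if $\t\in\B(\cH)$. For $\l\in\CR$ and $h\in\cH$ there is exactly one element of $A^*$ of the form $\{f,\l f\}$ which $\G_0$ maps to $h$. One writes $f=\g(\l)h$ and $\G_1\{f,\l f\}=M(\l)h$; the operators $\g(\l)$ and $M(\l)$ are bounded.

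Let $E:\cH^2\to A^*$ be the inverse of the restriction of $(\G_0,-\G_1)$ to $A^*\ominus A$. By the open mapping theorem $E$ is bounded, and clearly
\begin{equation}\label{2.1}
E\{h,h'\}\in A_\t\iff\{h,-h'\}\in\t .
\end{equation}
For $\{f,f'\}=E\{h,h'\}$ and $\{u,u'\}=E\{\f,\f'\}$, Green's identity becomes
\begin{equation}\label{2.2}
(f',u)-(f,u')=(h,\f')-(h',\f).
\end{equation}

\subsection{Exit space extensions and the Krein formula}
An exit space extension of $A$ is a self-adjoint relation $\wt A\supset A$ in a Hilbert space $\gH\oplus\gH_r$. As usual, it is assumed minimal and is taken up to unitary equivalence in $\gH_r$, which does not affect $C(\wt A)$. For $\tau\in\RH$ one has $(\tau(\l)+M(\l))^{-1}\in\B(\cH)$, and the Krein formula \cite{KL71,DM91,Mal92}
\begin{equation}\label{2.3}
P_\gH(\At-\l)^{-1}\up\gH=(A_0-\l)^{-1}-\g(\l)(\tau(\l)+M(\l))^{-1}\g(\ov\l)^*,
\end{equation}
where $\l\in\CR$, defines a bijection $\tau\mapsto\At$ from $\RH$ onto the exit space extensions of $A$. A constant parameter $\tau\equiv\t=\t^*$ gives $\At=A_{-\t}$.

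We need \eqref{2.3} only in its well-known boundary value form
\begin{equation}\label{2.4}
P_\gH(\At-\l)^{-1}(u'-\l u)=u,\qquad \{u,u'\}\in A_{-\tau(\l)}.
\end{equation}
To check this, put $x=u'-\l u$, $h=\G_0\{u,u'\}$ and $u_0=(A_0-\l)^{-1}x$. Then $u=u_0+\g(\l)h$. Green's identity for $\{u_0,x+\l u_0\}\in A_0$ and $\{\g(\ov\l)\f,\ov\l\g(\ov\l)\f\}$, $\f\in\cH$, shows that $\G_1\{u_0,x+\l u_0\}=\g(\ov\l)^*x$. Hence $\G_1\{u,u'\}=\g(\ov\l)^*x+M(\l)h$. The boundary condition therefore gives $h=-(\tau(\l)+M(\l))^{-1}\g(\ov\l)^*x$, and \eqref{2.4} follows from \eqref{2.3}.

\section{Compressions of exit space extensions}
\subsection{Parametrization of compressions}
By \eqref{1.1} the relation $\CAt$ is symmetric and contains $A$. Hence it is contained in $A^*$, and \eqref{1.2} holds with a symmetric relation $\t_c$.

\begin{lemma}\label{lem3.1}
Let $\tau\in\RH$. Then:

{\rm (i)} If $y_n\to\infty$, the pairs $\{h_n,h_n'\}\in\tau(iy_n)$ converge to $\{h,h'\}$, and $y_n\im(h_n',h_n)$ is bounded, then $\{h,-h'\}\in\t_c$.

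{\rm (ii)} If $\{h,-h'\}\in\t_c$, then there is $c\ge0$ such that
\begin{equation}\label{3.1}
|(h',\f)-(h,\f')|^2\le\frac cy\,\im(\f',\f)\quad\text{for all } y>0,\ \{\f,\f'\}\in\tau(iy).
\end{equation}
\end{lemma}
\begin{proof}
Let $\{\f,\f'\}\in\tau(iy)$ and $\{u,u'\}=E\{\f,\f'\}$. By \eqref{2.1} and \eqref{2.4}, $(\At-iy)^{-1}(u'-iyu)=u\oplus g$ with some $g\in\gH_r$. Thus
\begin{equation}\label{3.2}
\{u\oplus g,\ u'\oplus iyg\}\in\At,\qquad y\|g\|^2=-\im(u',u)=\im(\f',\f),
\end{equation}
where the two equalities come from the symmetry of $\At$ and from \eqref{2.2}.

(i) Let $\{u_n\oplus g_n,u_n'\oplus iy_ng_n\}$ be the element \eqref{3.2} for $\{h_n,h_n'\}$. Since $E$ is bounded, $\{u_n,u_n'\}\to\{f,f'\}:=E\{h,h'\}$. The numbers $\|iy_ng_n\|^2=y_n\im(h_n',h_n)$ are bounded. So $g_n\to0$, and a subsequence of $iy_ng_n$ has a weak limit $g'\in\gH_r$. The closed subspace $\At$ is weakly closed, whence $\{f,f'\oplus g'\}\in\At$. Therefore $\{f,f'\}\in\CAt$, that is, $\{h,-h'\}\in\t_c$.

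(ii) Now $\{f,f'\}:=E\{h,h'\}\in\CAt$, so $\{f,f'\oplus g'\}\in\At$ for some $g'\in\gH_r$. The symmetry of $\At$, applied to this element and to \eqref{3.2}, gives $(f',u)+(g',g)=(f,u')$. By \eqref{2.2} this means that
\[
(h',\f)-(h,\f')=(g',g).
\]
The Cauchy--Schwarz inequality and \eqref{3.2} yield \eqref{3.1} with $c=\|g'\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
\emph{The inclusion $\supset$.} Apply Lemma~\ref{lem3.1}(i) with $y_n=n$ to the pairs $\{0,-k\}$ and $\{h,\tau_0(in)h\}$. This gives
\begin{equation}\label{3.3}
\{0,k\}\in\t_c\quad(k\in\cK),\qquad \{h,-\cN h\}\in\t_c\quad(h\in\dom\cN).
\end{equation}
It remains to show that $\{0,\cB^{1/2}\psi\}\in\t_c$. We may assume that $\psi\perp\ker\cB^{1/2}$, so that $\cB^{1/2}\f_n\to\psi$ for some $\f_n\in\cH_0$. Put
\[
h_n=\frac{\f_n}{iy_n},\qquad h_n'=\tau_0(iy_n)h_n,\qquad r_n=n(1+\|\f_n\|),
\]
where, by \eqref{1.4}, $y_n\ge r_n$ is chosen so large that $\|h_n'-\cB\f_n\|\le1/r_n$. Then $\{h_n,h_n'\}\to\{0,\cB^{1/2}\psi\}$, and
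\[
0\le y_n\im(h_n',h_n)=\re(h_n',\f_n)\le\|\cB^{1/2}\f_n\|^2+1
\]
is bounded. By Lemma~\ref{lem3.1}(i) and linearity, $\{0,\cB^{1/2}\psi\}\in\t_c$.

\emph{The inclusion $\subset$.} Let $\{h,-h'\}\in\t_c$. Since $\t_c$ is symmetric and $\cK\subset\mul\t_c$, we have $h\in\cH_0$ and $(h',h)\in\bR$. Take $\{\f,\f'\}=\{h,\tau_0(iy)h\}$ in \eqref{3.1}. The imaginary part of $(h',\f)-(h,\f')$ is then $e:=\im(\tau_0(iy)h,h)$. Hence $e^2\le ce/y$, so $ye\le c$ for all $y>0$, and $h\in\dom\cN$.

By \eqref{3.3} we can write $-h'=-\cN h+v+k$ with $k\in\cK$, $v\in\cH_0$ and $\{0,v\}\in\t_c$. Apply Lemma~\ref{lem3.1}(ii) to $\{0,v\}$ and the pairs $\{\f,\tau_0(iy)\f\}$, and let $y\to\infty$. With some constant $c_1$ we obtain
\[
|(v,\f)|^2\le c_1\lim_{y\to\infty}\tfrac1y\im(\tau_0(iy)\f,\f)=c_1\|\cB^{1/2}\f\|^2,\qquad\f\in\cH_0.
\]
So $\cB^{1/2}\f\mapsto(\f,v)$ is a well-defined bounded functional on $\ran\cB^{1/2}$. By the Riesz theorem there is $\psi\in\cH_0$ with $(\f,v)=(\cB^{1/2}\f,\psi)$ for all $\f\in\cH_0$. Thus $v=\cB^{1/2}\psi$.
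\end{proof}

\subsection{Properties of compressions}
\begin{proof}[Proof of Theorem \ref{th1.3}]
By Theorem~\ref{th1.2} and Proposition~\ref{pr2.1},
\[
\dom\t_c=\dom\cN\subset\ker\cB,\qquad \mul\t_c=\ran\cB^{1/2}\oplus\cK.
\]
The extensions $A$ and $A_0$ correspond to the relations $\{0\}\oplus\{0\}$ and $\{0\}\oplus\cH$. This gives (i) and (ii).

(iii) If $\mul\t_c$ is dense in $\cH$, then $\dom\t_c=\{0\}$ by symmetry. Hence $\t_c=\{0\}\oplus\cH$ if and only if $\ran\cB^{1/2}=\cH_0$, that is, $\cB>0$. Likewise $\ov{\t_c}=\{0\}\oplus\cH$ if and only if $\ran\cB^{1/2}$ is dense in $\cH_0$, that is, $\ker\cB=\{0\}$.

(iv) A self-adjoint relation has a closed multivalued part, and $\ran\cB^{1/2}$ is closed exactly when $\ran\cB$ is. So assume that $\ran\cB$ is closed. Then $\cH=\ker\cB\oplus\mul\t_c$, and \eqref{1.6} becomes
\begin{equation}\label{3.4}
\t_c=\{\{h,-P_{\ker\cB}\cN h\oplus h'\}:h\in\dom\cN,\ h'\in\ran\cB\oplus\cK\}.
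\end{equation}
Thus $\t_c$ is self-adjoint if and only if the symmetric operator $P_{\ker\cB}\cN$ is self-adjoint in $\ker\cB$. An everywhere defined symmetric operator is self-adjoint, and in a finite-dimensional space there are no other self-adjoint operators.

(v) If $\CAt$ is self-adjoint and transversal with $A_0$, then $\t_c\in\B(\cH)$. Hence $\dom\cN=\cH$ and $\cK=\{0\}$. Conversely, these equalities force $\cB=0$, so $\t_c=-\cN$ is an everywhere defined symmetric operator. It is therefore bounded and self-adjoint. Finally, $A_{-\cN}$ corresponds to $\tau\equiv\cN$ in \eqref{2.3}.
\end{proof}

We also recover the formula of \cite{DL18,Mog18} for rational parameters.

\begin{corollary}\label{cor3.2}
Let $\tau\in\RB$ and $\tau_0(\l)=\cA+\l\cB+\sum_{j=1}^l(\alpha_j-\l)^{-1}\cA_j$, where $\alpha_j\in\bR$ and $\cA=\cA^*$, $\cB\ge0$, $\cA_j\ge0$ are bounded. If $\ran\cB$ is closed, then $\CAt$ is self-adjoint and
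\[
\t_c=\{\{h,-P_{\ker\cB}\cA h\oplus h'\}:h\in\ker\cB,\ h'\in\ran\cB\oplus\cK\}.
\]
\end{corollary}
\begin{proof}
Here $y\,\im(\tau_0(iy)h,h)=y^2(\cB h,h)+O(1)$, so $\cN=\cA\up\ker\cB$. Apply Theorem~\ref{th1.3}(iv) and \eqref{3.4}.
\end{proof}

\subsection{The case of an arbitrary parameter}
Lemma~\ref{lem3.1} also determines $\t_c$ when the operator part of $\tau$ is unbounded. The result, which is not used above, is the counterpart for the Krein parameter of the description in \cite{Sht66}. For rational parameters a similar limit formula appears in \cite{DL18}.

\begin{proposition}\label{pr3.3}
Let $\tau\in\RH$. Then $\{h,-h'\}\in\t_c$ if and only if there are pairs $\{h_y,h_y'\}\in\tau(iy)$, $y>0$, such that $y\,\im(h_y',h_y)$ is bounded and $\{h_y,h_y'\}\to\{h,h'\}$ as $y\to\infty$.
\end{proposition}
\begin{proof}
Sufficiency is Lemma~\ref{lem3.1}(i). Let $\{h,-h'\}\in\t_c$. Since $\ran(\tau(iy)+i)=\cH$, there is $\{h_y,h_y'\}\in\tau(iy)$ with $h_y'+ih_y=h'+ih$. Put $d=h-h_y$ and $e=\im(h_y',h_y)\ge0$. Then $h'-h_y'=-id$, so $\im(h'-h_y',h-h_y)=-\|d\|^2$. Expanding the left side and using $(h',h)\in\bR$ and \eqref{3.1}, we get
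\[
e+\|d\|^2=\im\bigl[(h',h_y)-(h,h_y')\bigr]\le(ce/y)^{1/2}.
\]
Hence $e\le c/y$ and $\|d\|^2\le c/y$, which proves the claim.
\end{proof}

\end{document}
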